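\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{introthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sHom}{\underline{Hom}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sEnd}{\underline{End}}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\GP}{GP}
\DeclareMathOperator{\sGP}{\underline{GP}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\per}{per}
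\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\pdim}{p.dim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cone}{cone}
\newcommand{\op}{\mathrm{op}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\lten}{\otimes^{\mathbf{L}}}

\title[Internal and stable Calabi--Yau duality]{Internally Calabi--Yau algebras and stably Calabi--Yau categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pressland realised suitable Noetherian internally $d$-Calabi--Yau algebras as endomorphism algebras of $(d-1)$-cluster-tilting objects in Frobenius categories. He proved that these categories are stably $(d-1)$-Calabi--Yau under an additional bimodule hypothesis, and left open whether any additional hypothesis is needed. We show that the category is stably $(d-1)$-Calabi--Yau if and only if the internal duality extends to complexes with cohomology in $d-1$ consecutive degrees. The number $d-1$ is optimal: for every $d\geq3$ and over every field, we construct a finite dimensional algebra for which the duality holds in $d-2$ consecutive degrees but not in $d-1$. The criterion needs no Noetherian hypothesis, and it characterises the endomorphism algebras of cluster-tilting objects in Frobenius cluster categories.
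\end{abstract}
\maketitle

\section{Introduction}

Many cluster algebras with frozen variables are modelled by Frobenius categories whose stable categories are $2$-Calabi--Yau. Clusters correspond to cluster-tilting objects, and frozen variables to their projective summands. A cluster algebra is determined by one seed, so it is natural to try to build the category from the endomorphism algebra $A$ of one cluster-tilting object, together with the idempotent $e\in A$ recording its projective part.

Extending work of Amiot--Iyama--Reiten \cite{AIR}, Pressland \cite{Pre} gave such a construction in every dimension $d\geq2$. Write $B=eAe$ and $\Lambda=A/AeA$. He calls $A$ \emph{internally $d$-Calabi--Yau} with respect to $e$ if $\gldim A\leq d$ and there are functorial isomorphisms
\begin{equation}\label{icy}
\D\Ext^i_A(M,N)\cong\Ext^{d-i}_A(N,M)\qquad(i\in\ZZ)
\end{equation}
for perfect $A$-modules $M$ and $N$ such that $M$ is a finite dimensional $\Lambda$-module. By Keller--Reiten \cite{KR}, this duality is necessary for $A$ to come from a stably $(d-1)$-Calabi--Yau category. Conversely, suppose that $A$ is Noetherian, $\Lambda$ is finite dimensional, and $A$ and $A^{\op}$ are internally $d$-Calabi--Yau. Then $eA$ is $(d-1)$-cluster-tilting in the category $\GP(B)$ of Gorenstein projective $B$-modules, with endomorphism algebra $A$ \cite[Thm.~4.1]{Pre}. If $A$ satisfies a stronger condition on bimodules, then $\sGP(B)$ is $(d-1)$-Calabi--Yau \cite[Thm.~4.10]{Pre}.

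The discussion following the latter theorem leaves several points open. The main one is whether \eqref{icy} already makes $\sGP(B)$ Calabi--Yau. No internally Calabi--Yau algebra failing the bimodule condition was known. It also remains to decide whether the bimodule condition is necessary, whether Noetherianity can be removed, and whether the other cluster-tilting objects of $\GP(B)$ have endomorphism algebras of global dimension at most $d$. We settle each of these.

Subsequent work has mostly used dg algebras. Wu's Higgs categories \cite{Wu1,Wu2} recover $\GP(B)$ in the Noetherian case from a duality on all complexes. For relative Ginzburg algebras concentrated in degree zero, with finite dimensional unfrozen part, Keller--Wu \cite{KW} identify the Higgs category with a subcategory of $\GP(B)$ without assuming Noetherianity, and with all of it when $A$ is coherent. Tomonaga \cite{Tom} characterises cluster-tilting subcategories of pretriangulated dg categories by a shifted duality, and matches Calabi--Yau structures on the two sides of this correspondence at the dg level. The Calabi--Yau property considered here, as in \cite{Pre}, is a functorial duality on the stable category itself. Such a duality need not lift to a given dg enhancement \cite{JM}, so results on enhancements do not give a criterion for it.

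We now describe the contents of the paper. In Section~\ref{s:defs} we separate the internal Calabi--Yau property into two parts. The first, which we call \emph{internal $d$-regularity}, is a one-sided condition of Artin--Schelter type on the simple $\Lambda$-modules. The second is a symmetry, and we say that it has \emph{width $w$} if it holds for complexes with cohomology in $w$ consecutive degrees. Condition \eqref{icy} is width $1$, and the bimodule condition implies every width. Section~\ref{s:ct} shows that regularity alone governs the cluster-tilting property.

\begin{introthm}[Theorem~\ref{ct}]
Let $A$ be an algebra of finite weak global dimension, and $e\in A$ an idempotent such that $\Lambda$ is finite dimensional. Then $A$ is internally $d$-regular with respect to $e$ if and only if $eA$ is $(d-1)$-cluster-tilting in $\GP(B)$ and the natural map $A\to\End_B(eA)^{\op}$ is an isomorphism.
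\end{introthm}

Our main result, proved in Sections~\ref{s:cy} and~\ref{s:frob}, replaces the hypotheses of \cite[Thm.~4.10]{Pre} by a necessary and sufficient condition.

\begin{introthm}[Theorem~\ref{cy} and Corollary~\ref{classify}]\label{main}
Let $A$ have finite global dimension and be internally $d$-regular with respect to $e$. Then $\sGP(B)$ is $(d-1)$-Calabi--Yau if and only if $A$ is internally $d$-Calabi--Yau of width $d-1$. If this holds and $\gldim A\leq d$, then $\GP(B)$ is a Frobenius $(d-1)$-cluster category, and every Frobenius $(d-1)$-cluster category arises in this way.
\end{introthm}

Thus \eqref{icy} suffices when $d=2$. In Section~\ref{s:eg} we show that it suffices in no other dimension, and that the width in Theorem~\ref{main} can never be lowered.

\begin{introthm}[Theorem~\ref{sharp}]
For every field and every $d\geq3$, there is a finite dimensional algebra $A$ of global dimension $d$ that is internally $d$-Calabi--Yau of width $d-2$ with respect to an idempotent $e$, but not of width $d-1$. In particular, $A$ satisfies all the hypotheses of \cite[Thm.~4.1]{Pre}, but $\sGP(eAe)$ is not $(d-1)$-Calabi--Yau.
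\end{introthm}

In the other direction, Example~\ref{notbimod} shows that the bimodule condition is not necessary.

\section*{Notation and conventions}

We work over a field $k$, and $\D$ denotes the $k$-dual. Modules are left modules, and $d\geq2$. Given an idempotent $e\in A$, we always put $B=eAe$ and $\Lambda=A/AeA$, and regard $\Lambda$-modules as $A$-modules annihilated by $e$. A module is \emph{of type $\FP_\infty$} if it has a resolution by finitely generated projective modules, and \emph{perfect} if it has a finite such resolution. We write $Z^*=\RHom_A(Z,A)$, and $\tau$ for the standard truncations. Morphisms between complexes are taken in the derived category unless the ring is indicated.

For any algebra $B$, a \emph{complete resolution} of a module $X$ is an acyclic complex $P$ of finitely generated projective modules such that $\Hom_B(P,B)$ is acyclic and $Z^0P\cong X$. We write $\GP(B)$ for the category of modules admitting one. Equivalently, $X$ is reflexive, and both $X$ and $\Hom_B(X,B)$ are of type $\FP_\infty$ with no higher extensions by $B$. The category $\GP(B)$ is closed under extensions and summands, and is Frobenius with projective objects $\add B$. The functor $\Hom_B(-,B)$ is an exact duality onto $\GP(B^{\op})$, and $\sGP(B)$ is equivalent to the homotopy category of complete resolutions (see \cite{Buc}).

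An object $T$ of a Frobenius category $\cE$ is \emph{$m$-cluster-tilting} if $\add T$ is functorially finite and equals each of its two orthogonals with respect to $\Ext^1,\dots,\Ext^{m-1}$. The stable category is \emph{$m$-Calabi--Yau} if it is $\Hom$-finite and there is a bifunctorial isomorphism $\D\sHom(X,X'[m])\cong\sHom(X',X)$. Following \cite[Defn.~3.3]{Pre}, $\cE$ is a \emph{Frobenius $m$-cluster category} if it is idempotent complete and stably $m$-Calabi--Yau, it has an $m$-cluster-tilting object, and $\gldim\End_\cE(T)^{\op}\leq m+1$ for every such object $T$.

\section{Internally $d$-regular algebras}\label{s:defs}

Conditions on simple modules like the following are familiar from the higher Auslander correspondence \cite{Iya}; see \cite{Tom} for a dg version.

\begin{defn}
An algebra $A$ is \emph{internally $d$-regular} with respect to $e$ if $\Lambda$ is finite dimensional, every simple $\Lambda$-module $S$ is perfect over $A$, and $S^*\cong S'[-d]$ for a simple $\Lambda^{\op}$-module $S'$.
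\end{defn}

Let $\cD$ be the full subcategory of the derived category of $A$ consisting of the complexes all of whose cohomology groups are finite dimensional $\Lambda$-modules. We write $\cD^b$, $\cD^{\leq a}$ and $\cD^{[a,b]}$ for the subcategories given by the indicated bounds on cohomology. Put
\[\Phi=(\D A\lten_A-)[-d].\]

\begin{prop}\label{basic}
Let $A$ be internally $d$-regular with respect to $e$.
\begin{itemize}
\item[(i)] The algebra $A^{\op}$ is internally $d$-regular with respect to $e$.
\item[(ii)] We have $\cD^b\subseteq\per A$, and $\Phi$ restricts to a $t$-exact autoequivalence of $\cD^b$. For $M\in\cD^b$ and any complex $N$, there is a bifunctorial isomorphism
\[\D\Hom(M,N)\cong\Hom(N,\Phi M[d]).\]
\item[(iii)] Let $L$ be any $\Lambda$-module. Its projective and injective dimensions over $A$ are at most $d$. The groups $\Ext^i_A(L,A)$ and $\Tor_i^A(\D A,L)$ vanish for $i\neq d$. The groups $\Ext_A^i(L,(Ae)^{(I)})$ and $\Tor^A_i(\D(Ae),L)$ vanish for all $i$ and all sets $I$. The $\Lambda$-module $\Phi L$ is finite dimensional if $L$ is, and otherwise has the same dimension as $L$.
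\end{itemize}
\end{prop}

\begin{proof}
The functor $(-)^*$ is a duality between $\per A$ and $\per A^{\op}$, so $S\mapsto S'$ is injective on isomorphism classes. It is bijective because $\Lambda$ and $\Lambda^{\op}$ have the same finite number of simple modules. This proves (i). It also shows that $(-)^*[d]$, like $\D$, is a duality between $\cD^b$ and its analogue for $A^{\op}$ that takes modules to modules. For perfect $M$ we have $\Phi M\cong\D(M^*[d])$ and
\[\D\RHom_A(M,N)\cong\D(M^*\lten_AN)\cong\RHom_A(N,\D(M^*)),\]
which proves (ii).

For simple $L$, the statements in (iii) follow from (ii), the perfectness of $L$, the vanishing of $L^*e$, and the formula $\D\Ext_A^i(L,N)\cong\Tor^A_i(\D N,L)$. A semisimple $\Lambda$-module is a direct sum of simple modules, and also a summand of a product of simple modules. Every $\Lambda$-module has a finite filtration with semisimple factors, so the general case follows.
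\end{proof}

\begin{defn}
Let $w\geq1$. We say that $A$ is \emph{internally $d$-Calabi--Yau of width $w$} with respect to $e$ if it is internally $d$-regular and there is an isomorphism
\[\D\Hom(M,N[d])\cong\Hom(N,M),\]
functorial in $M,N\in\cD^{[1-w,0]}$.
\end{defn}

By Proposition~\ref{basic}(ii) and the Yoneda lemma, this duality exists if and only if the restriction of $\Phi$ to $\cD^{[1-w,0]}$ is isomorphic to the identity functor.

\begin{rem}\label{compare}
Suppose that $\Lambda$ is finite dimensional, its simple modules are perfect over $A$, and $\gldim A\leq d$. Perfectness is automatic if $A$ is Noetherian. Then \eqref{icy} is equivalent to width $1$. Indeed, taking $N=A$ in \eqref{icy} gives regularity, and taking $i=d$ gives width $1$. The converse is Proposition~\ref{basic}(ii). Perfectness cannot be omitted from our results. For example, let $A=\left(\begin{smallmatrix}k&0\\V&k\end{smallmatrix}\right)$ with $\dim V=\infty$, and let $e$ be the second diagonal idempotent. Then \eqref{icy} is vacuous, but $eA$ is not finitely generated over $B$.

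Now suppose that $\Lambda$ is finite dimensional and $A$ is bimodule internally $d$-Calabi--Yau \cite[Defn.~2.4]{Pre}. Then $A$ is a perfect bimodule, so finite dimensional $A$-modules are perfect. By \cite[Thm.~2.8, Cor.~2.9]{Pre}, we have $\gldim A\leq d$ and a functorial isomorphism $\D\Hom(M,N)\cong\Hom(N,M[d])$ for all $M\in\cD^b$ and all $N$. Hence $A$ has every width.
\end{rem}

The next lemma is a standard argument with idempotent ideals \cite{APT}.

\begin{lem}\label{apt}
Let $A$ be internally $d$-regular, and let $Y$ and $N$ be $A$-modules. If $\Ext^j_A(L,N)=0$ for all $\Lambda$-modules $L$ and all $j<r$, then
\[\Ext^i_A(Y,N)\to\Ext^i_B(eY,eN)\]
is bijective for $i\leq r-2$. If $Y$ is perfect, then $eY$ is of type $\FP_\infty$ over $B$.
\end{lem}

\begin{proof}
Put $Y_0=Y$. Inductively choose a map $Q^{-j}\to Y_j$ with image $AeY_j$, where $Q^{-j}$ is a direct sum of copies of $Ae$, and let $Y_{j+1}$ be its kernel. This gives a complex $Q$ and a map $Q\to Y$ whose cone $Z$ has cohomology $Y_j/AeY_j$ in degree $-j$. So $eQ$ is a free resolution of $eY$, and $\Hom(Z,N[i])=0$ for $i<r$. Since $\Hom_A(Q,N)=\Hom_B(eQ,eN)$, the first claim follows.

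If $Y_j$ is perfect, then $Y_j/AeY_j$ is finite dimensional, hence perfect, and so $AeY_j$ is perfect. We may then choose $Q^{-j}$ finitely generated, and $Y_{j+1}$ is again perfect.
\end{proof}

\section{From internally $d$-regular algebras to cluster-tilting objects}\label{s:ct}

\begin{thm}[cf.~{\cite[Thm.~4.1]{Pre}}]\label{ct}
Let $A$ have finite weak global dimension $g$, and let $\Lambda$ be finite dimensional. Put $T=eA$. The following are equivalent:
\begin{itemize}
\item[(a)] $A$ is internally $d$-regular with respect to $e$;
\item[(b)] $T$ is $(d-1)$-cluster-tilting in $\GP(B)$, and $A\to\End_B(T)^{\op}$ is an isomorphism.
\end{itemize}
In this case $\sGP(B)$ is $\Hom$-finite and $\sEnd_B(T)^{\op}\cong\Lambda$. Moreover, if $X$ is a $B$-module of type $\FP_\infty$, then $\Omega^gX\in\GP(B)$, and $X\in\GP(B)$ if and only if $\Ext^i_B(X,B)=0$ for all $i>0$.
\end{thm}

The last statement takes the place of the Iwanaga--Gorenstein property of $B$. In the next three lemmas we assume (a). By Proposition~\ref{basic}(i), they also apply to $A^{\op}$.

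\begin{lem}\label{rigid}
We have $T\in\GP(B)$, $\Hom_B(T,B)\cong Ae$, $\End_B(T)^{\op}\cong A$, and $\Ext^i_B(T,T)=0$ for $0<i<d-1$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{apt} with $Y=A$ and $N=A$ or $Ae$, using Proposition~\ref{basic}(iii). This gives the last three statements, and shows that $T$ is of type $\FP_\infty$ with $\Ext_B^{>0}(T,B)=0$. The same holds for $Ae$ on the other side. Both duality isomorphisms come from the multiplication $eA\times Ae\to B$, so $T$ is reflexive.
\end{proof}

The following lemma replaces Noetherianity. Its proof uses the Erd\H{o}s--Kaplansky inequality $\dim\D V>\dim V$ for infinite dimensional vector spaces $V$.

\begin{lem}\label{finite}
Let $P$ be a complex of finitely generated projective $B$-modules that is exact in negative degrees, and put $Q=Ae\otimes_BP$. Then $H^i\Hom_B(P,B)=0$ for $i>g$. For $j\leq-g-2$, the module $H^jQ$ is finite dimensional and $Y_j=\coker(Q^{j-1}\to Q^j)$ is perfect.
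\end{lem}

\begin{proof}
Every right $A$-module $V$ has a flat resolution of length at most $g$. This gives a convergent spectral sequence
\begin{equation}\label{ss}
\Tor_p^A(V,H^qQ)\Longrightarrow H^{q-p}(V\otimes_AQ),\qquad0\leq p\leq g.
\end{equation}
Write $Q^*=\Hom_A(Q,A)$. As $eQ=P$, the group $H^qQ$ is a $\Lambda$-module for $q<0$. Take $V=\D(Ae)$, so that $V\otimes_AQ=\D(Q^*e)=\D\Hom_B(P,B)$. By Proposition~\ref{basic}(iii), the terms with $q<0$ vanish. This proves the first claim, and shows that $H^iQ^*$ is a $\Lambda^{\op}$-module for $i>g$.

Now take $V=\D A$, and also use the analogous spectral sequence for $Q^*$. For $i\geq g+d+2$, only terms with $p=d$ survive in the relevant total degree and its two neighbours. Hence
\[\D H^iQ^*\cong\Tor_d^A(\D A,H^{d-i}Q),\qquad\D H^{d-i}Q\cong\Tor_d^A(H^iQ^*,\D A).\]
If $H^{d-i}Q$ were infinite dimensional, Proposition~\ref{basic}(iii) would give
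\[\dim H^{d-i}Q=\dim\D H^iQ^*>\dim H^iQ^*=\dim\D H^{d-i}Q>\dim H^{d-i}Q,\]
which is absurd. So $H^jQ$ is finite dimensional, and hence perfect, for $j\leq-g-2$.

In this range, the exact sequences
\[0\to H^{j-1}Q\to Y_{j-1}\to Q^j\to Y_j\to0\]
show that if all $Y_j$ are of type $\FP_m$, then they are all of type $\FP_{m+1}$. They are therefore of type $\FP_\infty$. Having finite flat dimension, they are perfect.
\end{proof}

For $X\in\GP(B)$, choose a complete resolution $P_X$ and put
\[Q_X=Ae\otimes_BP_X=\Hom_B(T,P_X),\qquad Y_X=Z^0Q_X=\Hom_B(T,X).\]
Then $H^iQ_X=\sHom_B(T,X[i])$. Applying Lemma~\ref{finite} to all shifts of $P_X$ shows that $Q_X\in\cD$, and that $Y_X$ is a second syzygy of a perfect module. So $Y_X$ is perfect.

\begin{lem}\label{pd}
For $X\in\GP(B)$ we have $\pdim_AY_X\leq d-2$. If $\Ext^i_B(T,X)=0$ for $0<i<d-1$, then $X\in\add T$.
\end{lem}

\begin{proof}
Put $Y=Y_X$, so that $eY=X$, and suppose that $p=\pdim Y>0$. By Lemma~\ref{apt}, $\Ext^p_A(Y,A)e=\Ext^p_B(X,B)=0$. So $\Ext^p_A(Y,A)$ is a non-zero finitely generated $\Lambda^{\op}$-module, and $\Ext_A^p(Y,S)=\Ext^p_A(Y,A)\otimes_AS$ is non-zero for some simple $\Lambda$-module $S$. By Proposition~\ref{basic}(ii), $\Ext^{d-p}_A(\Phi^{-1}S,Y)\neq0$.

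The functor $\Hom_B(T,-)$ is right adjoint to $N\mapsto eN$. It therefore takes injective $B$-modules to injective $A$-modules that receive no non-zero maps from $\Lambda$-modules. Suppose that $\Ext^i_B(T,X)=0$ for $0<i\leq r$. Applying $\Hom_B(T,-)$ to an injective resolution of $X$ then gives $\Ext^j_A(\Phi^{-1}S,Y)=0$ for $j\leq r+1$. Taking $r=0$ gives $p\leq d-2$. If we can take $r=d-2$, we obtain a contradiction, so $Y$ is projective and $X=eY\in\add T$.
\end{proof}

For the converse we use the following proposition. Its first part adapts the argument of \cite[\S5.4]{KR}, and its second is proved in \cite{IKWY} when $A$ is Noetherian.

\begin{prop}\label{converse}
Let $\cE$ be an idempotent complete Frobenius category, and let $T$ be a $(d-1)$-cluster-tilting object with $\sEnd_\cE(T)$ finite dimensional. Let $P$ be a summand of $T$ such that $\add P$ is the category of projective objects. Put $A=\End_\cE(T)^{\op}$, and let $e$ be the projection onto $P$.
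\begin{itemize}
\item[(i)] The algebra $A$ is internally $d$-regular with respect to $e$, and $\Hom_\cE(T,X)$ is a perfect $A$-module for every $X\in\cE$.
\item[(ii)] If $A$ has finite weak global dimension, then $\Hom_\cE(P,-)$ is an equivalence of exact categories $\cE\to\GP(B)$.
\end{itemize}
\end{prop}

Such a summand $P$ always exists after adding to $T$ a projective object admitting a deflation onto $T$, which does not change $\add T$.

\begin{proof}[Proof of (i)]
Every $X\in\cE$ has a right $\add T$-approximation that is a deflation. If $\Ext^i(T,X)=0$ for $0<i\leq r$, with $r<d-2$, then the kernel satisfies the same condition with $r+1$ in place of $r$. Thus $X$ has an $\add T$-resolution of length at most $d-2$ that stays exact under $\Hom_\cE(T,-)$. In particular, $\Hom_\cE(T,X)$ is perfect.

Let $M$ be a finite dimensional module over $\Lambda=\sEnd_\cE(T)^{\op}$. Lift a presentation of $M$ to a map $T_1\to T_0$ in $\add T$, and add a projective summand to $T_1$ to make this map a deflation. Resolving its kernel gives an acyclic complex
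\[0\to T_d\to\dots\to T_1\to T_0\to0\]
that $\Hom_\cE(T,-)$ takes to a projective resolution of $M$. We compute $M^*$ by applying $\Hom_\cE(-,T)$. Dimension shifting, using $\Ext^i(T,T)=0$ for $0<i<d-1$, shows that the result is exact except in degree $d$. There the cohomology is finitely generated, and it is annihilated by $e$ because $P$ is injective. So $M^*[d]$ is a finite dimensional $\Lambda^{\op}$-module. The dual argument applies to $\Lambda^{\op}$-modules. By biduality, $(-)^*[d]$ is a duality between $\fmod\Lambda$ and $\fmod\Lambda^{\op}$, so it preserves simple modules.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ct}]
If $A\cong\End_B(T)^{\op}$, then the endomorphisms factoring through $\add B$ form the ideal $AeA$. Hence (b) implies (a) by Proposition~\ref{converse}(i).

Assume (a). The subcategory $\add T$ is contravariantly finite because each $Y_X$ is finitely generated. It equals its right orthogonal by Lemmas~\ref{rigid} and~\ref{pd}. The same statements for $A^{\op}$, transported by $\Hom_B(-,B)$, give covariant finiteness and the left orthogonal. This proves (b). Every object has a finite $\add T$-resolution, so $T$ generates $\sGP(B)$. Since each $H^iQ_X$ is finite dimensional, this category is $\Hom$-finite.

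Finally, let $X$ be of type $\FP_\infty$, and apply Lemma~\ref{finite} to a resolution of $X$. We find that $\Ext^i_B(X,B)=0$ for $i>g$, and that $\Omega^{g+2}X=eY$ for a perfect $A$-module $Y$. So $X$ and its syzygies have finite resolutions by objects of $\add T$. It remains to recall why a module $X$ with a finite $\GP(B)$-resolution and $\Ext_B^{>0}(X,B)=0$ lies in $\GP(B)$. By induction we may assume that $X=G_0/G_1$ with $G_0,G_1\in\GP(B)$. Push out along an inflation from $G_1$ to a projective object $P$. The pushout lies in $\GP(B)$ and is a split extension of $X$ by $P$, so $X\in\GP(B)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{converse}(ii)]
The functor $\Hom_\cE(P,-)$ is exact and identifies $\add P$ with $\add B$. It is thus fully faithful and takes complete resolutions to complete resolutions. It induces a fully faithful triangle functor $\underline{\cE}\to\sGP(B)$ whose image contains $eA$. By Theorem~\ref{ct}, every object of $\sGP(B)$ is an iterated cone on objects of $\add eA$, so this triangle functor is an equivalence. Since $\cE$ is idempotent complete, $\Hom_\cE(P,-)$ is an equivalence. It is bijective on $\Ext^1$, so the exact structures agree.
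\end{proof}

\section{The Calabi--Yau property of the stable category}\label{s:cy}

Throughout this section, $A$ has finite global dimension and is internally $d$-regular with respect to $e$.

\begin{thm}\label{cy}
The category $\sGP(B)$ is $(d-1)$-Calabi--Yau if and only if $A$ is internally $d$-Calabi--Yau of width $d-1$ with respect to $e$.
\end{thm}

We will embed $\sGP(B)$ in $\cH=\cD^{[2-d,0]}$, and show that an isomorphism between $\Phi$ and the identity extends from the image to all of $\cH$. The embedding is a truncated form of the fundamental domain of Amiot \cite{Ami} and Guo \cite{Guo}. For related uses of categories such as $\cH$ in cluster-tilting theory, see \cite{Moc}.

Since $\gldim A<\infty$, every complex of projective $A$-modules is homotopically projective. Hence $X\mapsto Q_X$ is a fully faithful triangle functor $\sGP(B)\to\cD$. By \eqref{ss}, the functor $\Phi$ preserves $\cD$ and is $t$-exact there, so it commutes with truncations. Put
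\[C_X=\tau_{\leq0}Q_X,\qquad\Psi X=\tau_{[2-d,0]}Q_X\in\cH.\]
The quotient of $C_X$ by its degree zero term $Y_X$ is a bounded above complex over $\add Ae$, and so has no non-zero maps to $\cD$. Thus $\Hom(C_X,N)\cong\Hom(Y_X,N)$ for $N\in\cD$. By Lemma~\ref{pd} and the equality $Y_T=A$, we obtain
\begin{equation}\label{vanish}
\Hom(C_X,\cD^{\leq1-d})=0,\qquad\Hom(C_T,N)\cong H^0N\quad(N\in\cD).
\end{equation}

\begin{lem}\label{embed}
For $X,X'\in\GP(B)$, there are bifunctorial isomorphisms
\begin{gather*}
\sHom_B(X',X)\cong\Hom(C_{X'},C_X)\cong\Hom(\Psi X',\Psi X),\\
\D\sHom_B(X,X'[d-1])\cong\Hom(\Psi X',\Phi\Psi X).
\end{gather*}
\end{lem}

\begin{proof}
Write $Q=Q_X$ and $Q'=Q_{X'}$, and note that $\Phi Q=\D(Q^*)[-d]$. For $L\in\fmod\Lambda$ we have
\[\RHom_A(L,Q)\cong\Ext^d_A(L,A)\otimes_AQ[-d]=0,\quad\RHom_A(L,\D(Q^*))\cong\D(Q^*\otimes_AL)=0,\]
because the terms of $Q$ lie in $\add Ae$. Thus $\Hom(\cD^b,Z)=0$ when $Z$ is $Q$ or $\Phi Q$. The complex $\tau_{>0}Q'$ is a homotopy colimit of objects of $\cD^b$, so it has no non-zero maps to any shift of $Z$. Using \eqref{vanish} for the third step, we get
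\begin{align*}
\Hom(Q',Z)&\cong\Hom(C_{X'},Z)\cong\Hom(C_{X'},\tau_{\leq0}Z)\\
&\cong\Hom(C_{X'},\tau_{[2-d,0]}Z)\cong\Hom(\Psi X',\tau_{[2-d,0]}Z).
\end{align*}
Taking $Z=Q$ proves the first line of the statement.

For the second line, we compute $\Hom(Q',\Phi Q)\cong\D H^d(Q^*\otimes_AQ')$, using a standard argument for the balancedness of Tate cohomology (cf.\ \cite{EEI}). The complex $Q^*\otimes_AQ'$ is the direct sum totalisation $E^\oplus$ of the double complex
\[E^{p,q}=\Hom_B(P_X^{-p},P_{X'}^q),\]
whose rows and columns are exact. Its product totalisation $E^\Pi$ computes $\sHom_B(X,X'[*])$. Let $E_1,E_2\subseteq E^\Pi$ consist of the elements on whose support $p$, respectively $q$, is bounded below. These subcomplexes are acyclic, since the leading term of a cocycle can be removed repeatedly by subtracting coboundaries. Their intersection is $E^\oplus$ and their sum is $E^\Pi$. Hence $H^dE^\oplus\cong H^{d-1}E^\Pi$, functorially in $X$ and $X'$. Taking $Z=\Phi Q$ above completes the proof.
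\end{proof}

\begin{lem}\label{dense}
The functor $M\mapsto\Hom(\Psi(-),M)$, from $\cH$ to the category of contravariant $k$-linear functors on $\sGP(B)$, is fully faithful.
\end{lem}

\begin{proof}
We first prove the following claim for $0\leq j\leq d-2$, by induction on $j$. For every $M\in\cD^{\leq0}$ there exist $X\in\GP(B)$ and $\pi\colon C_X\to M$ such that
\[\cone\pi\in\cD^{\leq-j-1}\quad\text{and}\quad H^iQ_X=0\ \text{ for }0<i<d-1-j.\]

By \eqref{vanish}, there is a map $C_{T^m}\to M$ that is surjective on $H^0$. This settles $j=0$. For $j>0$, complete it to a triangle $M_1\to C_{T^m}\to M\to M_1[1]$. Then $M_1\in\cD^{\leq0}$, so we may choose $\pi_1\colon C_{X_1}\to M_1$ as in the claim for $j-1$. By Lemma~\ref{embed}, the composite $C_{X_1}\to C_{T^m}$ comes from a map $X_1\to T^m$ in $\sGP(B)$. Let $X$ be its cone. The long exact sequence gives the required vanishing of $H^iQ_X$. Since $H^1Q_{X_1}=0$, the five lemma identifies $C_X$ with the cone of $C_{X_1}\to C_{T^m}$. The octahedral axiom now gives $\pi\colon C_X\to M$ with cone $(\cone\pi_1)[1]$. This proves the claim.

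For $M\in\cH$, the case $j=d-2$ yields a triangle
\[L[d-2]\longrightarrow\Psi X\overset{\pi}{\longrightarrow}M\longrightarrow L[d-1]\]
with $L\in\fmod\Lambda$. By \eqref{vanish}, every map $\Psi X'\to M$ factors through $\pi$. Choose a surjection $\Lambda^m\to L$, and observe that $\Lambda^m[d-2]=\Psi(T^m[d-2])$. For $N\in\cH$ we have $\Hom(L[d-1],N)=0$ and $\Hom(L[d-2],N)=\Hom_A(L,H^{2-d}N)$. Hence the sequence
\[0\to\Hom(M,N)\to\Hom(\Psi X,N)\to\Hom(\Psi(T^m[d-2]),N)\]
is exact, which proves faithfulness.

Let $\alpha\colon\Hom(\Psi(-),M)\to\Hom(\Psi(-),N)$ be a natural transformation. Since $\Psi$ is full, $\alpha(\pi)$ vanishes on $\Psi(T^m[d-2])$, so $\alpha(\pi)=h\pi$ for some $h\colon M\to N$. Every map $\Psi X'\to M$ factors through $\pi$, so $\alpha$ is composition with $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cy}]
If $\Phi$ is isomorphic to the identity on $\cH$, then $\sGP(B)$ is $(d-1)$-Calabi--Yau by Lemma~\ref{embed}.

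Conversely, suppose that $\sGP(B)$ is $(d-1)$-Calabi--Yau. Lemma~\ref{embed} gives a bifunctorial isomorphism $\Hom(\Psi X',\Psi X)\cong\Hom(\Psi X',\Phi\Psi X)$, so $\Psi\cong\Phi\Psi$ by Lemma~\ref{dense}. As $\Phi$ is an autoequivalence of $\cH$, we obtain isomorphisms
\[\Hom(\Psi X,M)\cong\Hom(\Phi\Psi X,\Phi M)\cong\Hom(\Psi X,\Phi M),\]
functorial in $X$ and in $M\in\cH$. A second application of Lemma~\ref{dense} shows that $M\cong\Phi M$ functorially.
\end{proof}

\section{Frobenius $(d-1)$-cluster categories}\label{s:frob}

To see that $\GP(B)$ is a Frobenius cluster category, we must also control its other cluster-tilting objects. The next result answers the question on this point that follows \cite[Thm.~4.10]{Pre}.

\begin{prop}\label{others}
Let $A$ have finite global dimension and be internally $d$-regular. Let $T'$ be any $(d-1)$-cluster-tilting object of $\GP(B)$, and put $A'=\End_B(T')^{\op}$. Then $\gldim A'=\gldim A$. If $A$ is Noetherian, then so is $A'$.
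\end{prop}

\begin{proof}
Up to Morita equivalence, we may assume that $B$ is a summand of $T'$. Let $e'$ be the projection onto it, so that $e'A'e'=B$ and $e'A'=T'$. By Proposition~\ref{converse}, $A'$ is internally $d$-regular with respect to $e'$. If $\Lambda=0$, then $\sGP(B)=0$ and $\add T'=\add T$, so there is nothing to prove. Otherwise $g=\gldim A\geq d$, and by symmetry it is enough to show that $\gldim A'\leq g$.

For any $A'$-module $N$, the kernel and cokernel of $N\to\Hom_B(T',e'N)$ are annihilated by $e'$. They have finite projective dimension by Proposition~\ref{basic}(iii). So whether $\pdim N$ is finite depends only on the $B$-module $e'N$. Call a $B$-module \emph{good} if it has the form $e'N$ with $\pdim N<\infty$.

Summands of good modules are good. So are cokernels of monomorphisms between good modules, as one sees by applying $\Hom_B(T',-)$. Every direct sum of copies of $T$ is good, because $\Hom_B(T',T)$ is perfect. Finally, every $B$-module has the form $eY$ for an $A$-module $Y$, and hence has a finite resolution by summands of such direct sums. Thus all $B$-modules are good, and $g'=\gldim A'$ is finite.

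Suppose that $g'>g$. Let $N$ and $Z$ be $A'$-modules, and write $e'N=eY$. By Lemma~\ref{apt},
\[\Ext^{g'}_{A'}(N,(A'e')^{(I)})\cong\Ext_B^{g'}(eY,B^{(I)})\cong\Ext^{g'}_A(Y,(Ae)^{(I)})=0.\]
The functor $\Ext^{g'}_{A'}(N,-)$ is right exact, so it vanishes on $A'e'Z$. It also vanishes on $Z/A'e'Z$, which has injective dimension at most $d$. Hence it vanishes on $Z$, contradicting the definition of $g'$.

Now let $A$, and hence $B$, be Noetherian. By Theorem~\ref{ct} and Auslander--Buchweitz approximation \cite{AB}, every finitely generated $B$-module $X$ is a quotient of some $G\in\GP(B)$ by a module of finite projective dimension. Then $\sHom_B(T',X)$ is a quotient of $\sHom_B(T',G)$, so it is finite dimensional. Let $J\subseteq A'$ be a left ideal. The $B$-module $e'J\subseteq T'$ is finitely generated, so the left ideal $A'e'J$ is finitely generated. Right multiplication embeds $J/A'e'J$ in $\sHom_B(T',e'J)$. Hence $J$ is finitely generated. Right ideals are treated dually.
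\end{proof}

\begin{cor}\label{classify}
For an algebra $A$ and an idempotent $e\in A$, the following are equivalent:
\begin{itemize}
\item[(a)] $\gldim A\leq d$, and $A$ is internally $d$-Calabi--Yau of width $d-1$ with respect to $e$;
\item[(b)] $A\cong\End_\cE(T)^{\op}$ for a $(d-1)$-cluster-tilting object $T$ of a Frobenius $(d-1)$-cluster category $\cE$, and $e$ is the projection onto a projective generator of $\cE$.
\end{itemize}
In this case $\cE\simeq\GP(eAe)$ as exact categories.
\end{cor}

\begin{proof}
Theorems~\ref{ct} and~\ref{cy} and Proposition~\ref{others} show that (a) implies (b). The converse and the last statement follow from Proposition~\ref{converse} and Theorem~\ref{cy}.
\end{proof}

By Remark~\ref{compare}, condition (a) holds for every bimodule internally $d$-Calabi--Yau algebra with $\Lambda$ finite dimensional, whether or not it is Noetherian.

\section{A family of finite dimensional algebras}\label{s:eg}

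\begin{thm}\label{sharp}
For every field $k$ and every $d\geq3$, there exist a finite dimensional algebra $A$ of global dimension $d$ and an idempotent $e\in A$ such that $A$ is internally $d$-Calabi--Yau of width $d-2$ with respect to $e$, but not of width $d-1$.
\end{thm}

For such an algebra, $A$ and $A^{\op}$ both satisfy \eqref{icy}, by Remark~\ref{compare} and $k$-duality. By Theorem~\ref{cy}, the category $\sGP(B)$ is not $(d-1)$-Calabi--Yau. By Remark~\ref{compare}, $A$ is not bimodule internally $d$-Calabi--Yau.

We obtain $A$ from a deformed polynomial ring with a unipotent Nakayama automorphism, by restricting to degrees in a simplex. The simplex is a weighted version of the one underlying the type $\mathsf{A}$ algebras of Iyama--Oppermann \cite{IO}.

Put $n=d-1\geq2$, and read the indices $1,\dots,n$ cyclically. Define
\[R=k[x_1,\dots,x_n],\qquad f=x_1^2x_2\cdots x_n,\qquad\delta=f\cdot(x_1\partial_1-x_2\partial_2).\]
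Let $\Gamma=R[z;\delta]$ be the Ore extension in which $zr-rz=\delta(r)$ for $r\in R$. The divergence of $\delta$ is
\[\textstyle\sum_i\partial_i\delta(x_i)=3f-2f=f.\]
Let $\mu$ be the automorphism of $\Gamma$ fixing $R$ and taking $z$ to $z+f$. For a complex $M$ of $\Gamma$-modules, let $M^\mu$ be the same complex with $z$ acting as $z+f$.

Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis of $\ZZ^n$, and put $g_i=\varepsilon_{i+1}-\varepsilon_i$. We grade $\Gamma$ by the lattice $G=\sum_i\ZZ g_i$, setting
\[\deg x_1=2g_1,\qquad\deg z=g_1,\qquad\deg x_i=3g_i\quad(2\leq i\leq n).\]
Since $\sum g_i=0$, we have $\deg f=\deg z$, and the degrees of the $d$ variables sum to zero. Our $\Gamma$-modules will be graded by the coset
\[\Xi=\{l\in\ZZ^n:l_1+\dots+l_n=3n-1\}.\]
Write $\Gamma\langle l\rangle$ for the free module generated in degree $l$, and $k_l$ for its one dimensional quotient.

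Filtering $\Gamma$ by powers of $z$ gives the associated graded ring $k[x_1,\dots,x_n,z]$. We use the standard fact that a free resolution of an associated graded module lifts to a free resolution over $\Gamma$, with generators in the same degrees \cite[\S7.6]{MR}. In particular, $k_l$ has a free resolution of length $d$ whose generators have degree $l$ plus a sum of degrees of distinct variables.

The Nakayama automorphism of an Ore extension of this kind is known \cite{LWW,LM}. We include the calculation in order to keep track of the grading and to allow any characteristic.

\begin{lem}\label{serre}
For complexes $M$ and $N$ of graded $\Gamma$-modules such that $M$ has finite dimensional total cohomology, there is a bifunctorial isomorphism
\[\D\Hom(M,N)\cong\Hom(N,M^\mu[d]).\]
\end{lem}

\begin{proof}
Let $\mathbf K$ be the Koszul dg algebra over $R\otimes R$ with generators $\xi_i$ and differential $\xi_i\mapsto x_i\otimes1-1\otimes x_i$. The derivation $\delta\otimes1+1\otimes\delta$ extends to a homogeneous derivation $\tilde\delta$ of $\mathbf K$ commuting with the differential. Here $\tilde\delta\xi_i=\sum_ja_{ij}\xi_j$, where $a_{ij}\in R\otimes R$ has image $\partial_j\delta(x_i)$ in $R$. So $\tilde\delta$ multiplies $\xi_1\cdots\xi_n$ by an element with image $f$.

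The complex $\mathbf P=\Gamma\otimes_R\mathbf K\otimes_R\Gamma$ is a free bimodule resolution of $\Gamma\otimes_R\Gamma$. Its endomorphism
\[\zeta(s\otimes\kappa\otimes t)=sz\otimes\kappa\otimes t-s\otimes\kappa\otimes zt-s\otimes\tilde\delta\kappa\otimes t\]
lifts an injective endomorphism of $\Gamma\otimes_R\Gamma$ with cokernel $\Gamma$. Hence $\cone\zeta$ is a free bimodule resolution of $\Gamma$ of length $d$, whose last generator has degree zero.

Put $V=\Gamma\otimes\Gamma$. The bimodule dual of $\mathbf P$ has cohomology only in degree $n$, where it is $V/[R,V]$, and $\zeta$ induces $v\mapsto zv-vz-fv$ there. Exchanging the factors identifies $V/[R,V]$ with $\Gamma\otimes_R\Gamma$, and this map with
\[t\otimes s\mapsto t\otimes zs-t(z+f)\otimes s.\]
The latter is injective. Its cokernel is the bimodule $\Gamma_\mu$ with right action twisted by $\mu$. Thus the derived bimodule dual of $\Gamma$ is $\Gamma_\mu[-d]$, with no shift of grading. As in \cite[Lem.~4.1]{Kel}, it follows that
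\[\RHom_\Gamma(M,N)\cong\D M\lten_\Gamma\Gamma_\mu\lten_\Gamma N[-d].\]
Taking the degree zero part and dualising proves the lemma.
\end{proof}

Consider the subsets
\[\Sigma=\{l\in\Xi:l_2,\dots,l_n\geq0\},\quad\Delta^+=\{l\in\Sigma:l_1\geq-3\},\quad\Delta=\{l\in\Sigma:l_1\geq0\}.\]
The last two are finite. Let $\cM$ be the category of finite dimensional graded $\Gamma$-modules supported in $\Delta$, and let $\cW$ be the category of complexes with bounded cohomology in $\cM$, a full subcategory of the derived category of graded $\Gamma$-modules.

Every $l\in\Delta$ has $l_1\leq3$, or $l_i\leq2$ for some $i\geq2$. On a module supported in $\Delta$, the degree $l$ part is therefore annihilated by $x_1^2$ or by some $x_i$. So $f$ annihilates every object of $\cM$. These objects are thus modules over the commutative ring $\Gamma/(f)=k[x_1,\dots,x_n,z]/(f)$, and they are fixed by $(-)^\mu$.

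For $l\in\Sigma$ and $i\geq2$, put $a_i=\lfloor l_i/3\rfloor+1$. If $l\in\Delta$, the largest quotient of $\Gamma\langle l\rangle$ supported in $\Delta$ is
\begin{equation}\label{proj}
N_l=\frac{k[x_1,z]}{(x_1^\alpha z^\beta:2\alpha+\beta>l_1)}\otimes\bigotimes_{i=2}^n\frac{k[x_i]}{(x_i^{a_i})}.
\end{equation}
Indeed, the displayed relations have degrees outside $\Delta$, they generate an ideal containing $f$, and the remaining monomials have degrees in $\Delta$. The $N_l$ are projective generators of $\cM$. In particular, $\cW$ is generated by the modules $k_l$ with $l\in\Delta$.

For $l\in\Sigma$, the largest quotient of $\Gamma\langle l\rangle$ supported in $\Sigma$ is
\[P_l=\Gamma\langle l\rangle\Big/\sum_{i=2}^n\Gamma x_i^{a_i}.\]
Put $P_l=0$ for $l\notin\Sigma$. We define
\[P=\bigoplus_{l\in\Delta^+}P_l,\qquad A=\End(P)^{\op},\qquad e=\sum_{l\in\Delta^+\setminus\Delta}e_l,\]
where $e_l$ is the projection onto $P_l$. When $d=3$, the algebra $A$ has nine simple modules, six of which are $\Lambda$-modules.

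\begin{lem}\label{algebra}
The algebra $A$ is finite dimensional, has global dimension $d$, and is internally $d$-regular with respect to $e$. The functor $\RHom(P,-)$ restricts to a $t$-exact equivalence $\cW\to\cD^b$, under which $(-)^\mu$ corresponds to $\Phi$.
\end{lem}

\begin{proof}
Each homogeneous component of $P_l$ is finite dimensional, so $A$ is finite dimensional. Giving each $x_i$ weight $1$ and $z$ weight $n+1$ makes $A$ non-negatively graded, with weight zero part $\prod_{l\in\Delta^+}ke_l$. So its simple modules are the $\Hom(P,k_l)$ for $l\in\Delta^+$.

Resolve $P_l$ by the Koszul complex on $x_2^{a_2},\dots,x_n^{a_n}$, induced from $R$. Its higher generators are indexed by the non-empty sets $I\subseteq\{2,\dots,n\}$. The degree of such a generator has negative $i$-th coordinate for $i=\min I$, so lies outside $\Sigma$. This has two consequences.

First, $\RHom(P_l,N)$ is the degree $l$ part of $N$ whenever $N$ is a module supported in $\Sigma$. So $P$ has no self-extensions, and $\RHom(P,-)$ gives an equivalence $\thick P\to\per A$.

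Second, the $P_l$ are acyclic for the right exact functor $q$ taking the largest quotient supported in $\Sigma$. Any module supported in $\Sigma$ has a resolution by sums of the $P_l$, and so is also $q$-acyclic. Applying $q$ to the free resolution of $k_l$, for $l\in\Sigma$, therefore gives a resolution of length at most $d$ by finite sums of modules $P_u$ with $u_1\geq l_1-3$.

For $l\in\Delta$, this resolution lies in $\add P$. Hence $\cW\subseteq\thick P$, and we obtain the $t$-exact equivalence $\cW\to\cD^b$.

Suppose next that $u\in\Sigma$ and $u_1<-3$. Only the variable $x_n$ increases the first coordinate. So the components of $P_u$ with degree in $\Delta^+$ lie in the submodule generated by $x_n$, which is isomorphic to $P_{u+3g_n}$. By induction on $-u_1$, the $A$-module $\Hom(P,P_u)$ is projective for every $u$. The resolutions above now show that every simple $A$-module has projective dimension at most $d$.

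Finally, Lemma~\ref{serre} gives $\D\Hom(k_l,P[i])\cong\Hom(P,k_l[d-i])$ for $l\in\Delta$, functorially in $P$. This proves regularity, and shows that $\gldim A=d$. Comparing Lemma~\ref{serre} with Proposition~\ref{basic}(ii) identifies $\Phi$ with $(-)^\mu$.
\end{proof}

\begin{lem}\label{holds}
The functor $(-)^\mu$ is isomorphic to the identity on $\cW^{[3-d,0]}$.
\end{lem}

\begin{proof}
Resolve \eqref{proj} over $k[x_1,\dots,x_n,z]$ by the tensor product of the minimal resolutions of its $n$ factors, and lift this resolution to $\Gamma$. A generator in homological degree $p$, with $0<p<n$, involves higher generators from a non-empty proper set $I$ of the factors. Choose $i\in I$ with $i-1\notin I$. The $i$-th coordinate of the degree of this generator is then negative. Consequently
\[\Ext^p_\Gamma(N_l,N)=0\qquad\text{for }0<p<n\text{ and }N\in\cM.\]

Let $Y$ and $Y'$ be complexes over $\cM$ with cohomology in degrees $[2-n,0]=[3-d,0]$. Resolve $Y$ by the projectives $N_l$, and filter $Y'$ by its cohomology. The vanishing above shows that the cone of
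\[\RHom_\cM(Y,Y')\to\RHom_\Gamma(Y,Y')\]
has cohomology only in degrees at least $n+(2-n)=2$. So the map is bijective on $H^0$ and $H^1$.

Bijectivity on $H^0$ says that the functor from such complexes in the derived category of $\cM$ to $\cW^{[3-d,0]}$ is fully faithful. Bijectivity on $H^1$ shows, by induction on the number of non-zero cohomology groups, that it is essentially surjective. Since $(-)^\mu$ is the identity functor on complexes over $\cM$, the lemma follows.
\end{proof}

It remains to show that no such isomorphism exists one degree further.

\begin{lem}\label{fails}
The functor $(-)^\mu$ is not isomorphic to the identity on $\cW^{[2-d,0]}$.
\end{lem}

\begin{proof}
Suppose that $\theta_M\colon M\to M^\mu$ is a natural isomorphism on $\cW^{[2-d,0]}=\cW^{[1-n,0]}$.

\emph{Step 1: passing to $R$.}
Give $R$ its usual grading by exponent vectors $u\in\ZZ^n$. The element $f$ has degree $\phi=(2,1,\dots,1)$, and we write $N(\phi)_u=N_{u+\phi}$. Define $\rho\colon\ZZ^n\to\Xi$ by
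\[\textstyle\rho(u)=(4,1,3,\dots,3)+\sum_iu_i\deg x_i.\]
Then $U=\rho^{-1}(\Delta)$ is defined by the inequalities
\begin{equation}\label{ineq}
2u_1\leq4+3u_n,\qquad3u_2\leq1+2u_1,\qquad u_i\leq1+u_{i-1}\quad(3\leq i\leq n).
\end{equation}
Let $\cV$ be the full subcategory of the derived category of $\ZZ^n$-graded $R$-modules consisting of the complexes whose cohomology is finite dimensional, supported in $U$, and concentrated in degrees $[1-n,0]$.

A $\ZZ^n$-graded $R$-module $N$ becomes a graded $\Gamma$-module $FN$ if we regrade it along $\rho$ and let $z$ act on $N_u$ as $(u_1-u_2)f$. The functor $F$ is exact, and takes $\cV$ into $\cW^{[1-n,0]}$. We also use the triangle functor
\[\Theta N=\cone\bigl(f\colon N\to N(\phi)\bigr)[-1].\]

Let $N$ be a bounded complex of finitely generated free graded $R$-modules, and $N'$ any bounded complex. The complex $FN$ is resolved by the cone of the map
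\[\Gamma\otimes_RN(-\phi)\to\Gamma\otimes_RN,\qquad s\otimes m\mapsto sz\otimes m-s\otimes zm.\]
So $\RHom_\Gamma(FN,(FN')^\mu)$ is the shifted cone of $h\mapsto(z+f)h-hz$, acting on $R$-linear maps $h$ that preserve the $\Xi$-grading. This complex is a direct sum over the possible $\ZZ^n$-degrees of $h$. On maps of degree zero, the operator is multiplication by $f$. Projecting onto this summand gives a bifunctorial map
\[\Hom(FN,(FN')^\mu)\to\Hom(N,\Theta N').\]
Applying it to $\theta$, we obtain a natural transformation
\[\sigma_N\colon N\to\Theta N\qquad(N\in\cV).\]
Let $M\in\cV$ be the one dimensional module in degree $0\in U$. Since $\theta_{FM}$ is a non-zero scalar, the composite of $\sigma_M$ with $\Theta M\to M$ is non-zero.

\emph{Step 2: complexes of modules supported in $U$.}
Let $Y$ be a complex of finite dimensional modules supported in $U$, with terms in degrees $[-j,0]$ for some $j\leq n-1$. Since $f$ annihilates $Y$, we have $\Theta Y=Y\oplus Y(\phi)[-1]$, naturally with respect to chain maps. We claim that the second component
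\[\eta_Y\colon Y\to Y(\phi)[-1]\]
of $\sigma_Y$ is zero. By induction on $j$ and naturality, $\eta_Y$ vanishes on the subcomplex of terms in degrees greater than $-j$. It thus factors through a map $Y^{-j}[j]\to Y(\phi)[-1]$. This map is zero, because its target lies in degrees greater than $-j$.

\emph{Step 3: a test complex.}
Let $K=\bigoplus_JR\xi_J$ be the Koszul resolution of $M$. Here $J$ runs over the subsets of $\{1,\dots,n\}$, and $\xi_J$ lies in cohomological degree $-|J|$, with internal degree the indicator vector $1_J$. Write $[\,\cdot\,]$ for the truth value of a statement, and define
\[m(J)_i=\phi_i+[i-1\in J]-[i=2].\]
Let $Y_J$ be the monomial quotient of $R\xi_J$ supported on the box $1_J\leq u\leq m(J)$, which may be empty. By \eqref{ineq}, this box lies in $U$. Since $m(J)$ increases with $J$, the Koszul differential descends to $\bigoplus_JY_J$. Discarding $Y_\emptyset$ gives a quotient map
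\[\gamma\colon K\to Y[1],\qquad Y^{-i}=\bigoplus_{|J|=i+1}Y_J\quad(0\leq i\leq n-1),\]
where $Y$ is a complex as in Step~2.

The map $s=(f/x_1)\,\xi_1\wedge-$ is a null-homotopy of $f$ on $K$. As $f$ annihilates $Y$, the composite $\gamma s$ is, up to the usual signs, a chain map $K\to Y(\phi)$. We claim that it is non-zero in the derived category.

If $1\in I$, then $s(\xi_I)=0$. Otherwise $\gamma s(\xi_I)$ is an element of $Y_{I\cup\{1\}}$ of degree $\phi+1_I$. If $I\neq\emptyset$, this degree exceeds $m(I\cup\{1\})$ in the coordinate $\min I$, so $\gamma s(\xi_I)=0$. On the other hand, $m(\{1\})=\phi$, so $\gamma s(\xi_\emptyset)$ spans the socle of $Y_{\{1\}}$. Thus $\gamma s$ is the composite of a non-zero module map $M\to Y_{\{1\}}(\phi)$ with the inclusion of the subcomplex $Y_{\{1\}}(\phi)$ in $Y(\phi)$.

Each non-zero $Y_J$ is a tensor product of modules in one variable, supported on the intervals $[(1_J)_i,m(J)_i]$. Accordingly, $\RHom_R(M,Y_J(\phi))$ is a tensor product of two-term complexes, the $i$-th given by $x_i$ acting from degree $\phi_i$ to degree $\phi_i+1$. Since $\phi_i\geq(1_J)_i$, this factor is acyclic unless $m(J)_i=\phi_i$. The equality $m(J)=\phi$ holds only for $J=\{1\}$. Hence the inclusion induces an isomorphism
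\[\RHom_R(M,Y_{\{1\}}(\phi))\cong\RHom_R(M,Y(\phi)),\]
and the claim follows.

\emph{Step 4: the contradiction.}
Complete $\gamma$ to a triangle
\[Y\longrightarrow E\longrightarrow M\overset{\gamma}{\longrightarrow}Y[1].\]
The objects $Y$, $E$ and $M$ all lie in $\cV$. By naturality, the pair $(\sigma_Y,\sigma_E)$ extends to a morphism from this triangle to its image under $\Theta$. Its third component agrees with $\sigma_M$ after composition with $E\to M$. It therefore equals $\sigma_M$, since $\Hom(Y[1],\Theta M)=0$ for degree reasons. Thus
\[\Theta(\gamma)\circ\sigma_M=\sigma_Y[1]\circ\gamma.\]
Compose both sides with the projection $\Theta Y[1]\to Y(\phi)$. The right-hand side becomes zero, by Step~2.

The space $\Hom(M,\Theta M)$ is one dimensional, spanned by the chain map $K\to\Theta K$ with components $1$ and $\pm s$. By Step~1, $\sigma_M$ is a non-zero multiple of this map. So the left-hand side becomes a non-zero multiple of $\gamma s$, which is non-zero by Step~3. This is the required contradiction.
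\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Combine Lemmas~\ref{algebra}, \ref{holds} and~\ref{fails}.
\end{proof}

The same ring $\Gamma$ shows that the bimodule condition is stronger than necessary.

\begin{eg}\label{notbimod}
No non-empty proper set of the variables of $\Gamma$ has total degree zero. Choose a finite quotient $\bar G$ of $G$ in which this remains true. Let $A'=\bigoplus_{g,h\in\bar G}\Gamma_{g-h}$ be the matrix algebra whose modules are the $\bar G$-graded $\Gamma$-modules, and let $e'=1-e_0$. Then $A'$ is Noetherian and $A'/A'e'A'=k$. The graded resolution in Lemma~\ref{serre} shows that $A'$ has global dimension $d$, is internally $d$-regular with respect to $e'$, and has derived bimodule dual $A'_\mu[-d]$.

By the choice of $\bar G$, we have $\Ext^i_{A'}(k,k)=0$ for $0<i<d$. So $\cD^{[2-d,0]}$ is semisimple, with simple objects $k[i]$ for $0\leq i\leq d-2$. Each of these is fixed by $\Phi$, so $A'$ has width $d-1$. By Corollary~\ref{classify}, $\GP(e'A'e')$ is a Frobenius $(d-1)$-cluster category.

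The bimodule condition would require a bimodule map $A'\to A'_\mu$ inducing an isomorphism on $\Hom_{A'}(-,k)$. Any bimodule map is given by a diagonal matrix $(c_g)$ satisfying
\[zc_g=c_{g+\deg z}(z+f).\]
Compare the terms of weight $n+1$, for the weights used in Lemma~\ref{algebra}. Since $z$ and $z+f$ are linearly independent, every $c_g$ has constant term zero. The induced map on $\Hom_{A'}(-,k)$ is therefore zero, and $A'$ is not bimodule internally $d$-Calabi--Yau with respect to $e'$.
\end{eg}

\end{document}
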